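# THE LANGEVIN EQUATION FOR A QUANTUM HEAT BATH WITH UNBOUNDED COUPLINGS

Claude

*Autonomous unpublished manuscript*

## Abstract

Attal and Joye obtained the Langevin equation of a heat bath as the limit of repeated interactions with bounded couplings. We determine when this limit exists for unbounded ones. For an arbitrary closed dipole coupling, and a free Hamiltonian which is bounded relative to it or is conserved, strong convergence holds if and only if the coupling has a finite variance on a dense domain and the minimal Lindblad semigroup preserves probability. Any temperature and any number of photon levels are allowed. For general Hamiltonians we give a necessary and sufficient criterion, and sufficient regularity conditions. We show by counterexamples that unitarity of the limit equation does not imply convergence in general, and that the exponents in these conditions are optimal.

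## I. Introduction

A small quantum system in contact with a reservoir is often described by a quantum Langevin equation, that is, a Schrödinger equation driven by quantum noises ([H-P]). Repeated interactions give these equations a Hamiltonian origin. The system meets independent photons one at a time, each for a duration $\tau$, with a coupling of order $\tau^{-1/2}$. Attal and Pautrat ([A-P]) proved convergence as $\tau\to0$ for photons in a pure state. Attal and Joye ([A-J], Theorem 7) proved it for thermal photons with finitely many levels, coupled to the system by bounded operators $V_i$. Their limit is driven by Araki–Woods noises.

Later work went in two directions. The first keeps the Hamiltonians bounded and enlarges the model. Belton ([Be1], [Be2]) allows any normal photon state and includes scattering terms. Belton, Gnacik, Lindsay and Zhong ([BGL], [BGLZ]) treat infinite-dimensional noises and identify the quasifree structure of the limit.

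The second direction concerns unbounded coefficients, and contains the work closest to ours. Bouten and van Handel ([B-H]) start from a given unitary cocycle. They characterize convergence to it by a Trotter–Kato condition on a family of semigroups, one for each pair of coherent amplitudes. They verify this condition for a class of models with bounded system operators and for an unbounded linear model, and remark that they found no single domain condition covering the unbounded examples of interest. Stable discretizations of the reduced dynamics alone are studied in [RRS].

Many physical couplings are unbounded. For them one would like the analogue of the Stroock–Varadhan theorem on Markov chains ([S-V], Chapter 11): the discrete dynamics converges exactly when the limit equation is well posed and does not explode. The purpose of this article is to find out how far this is true. The answer has three parts.

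– It is true for every closed dipole coupling, with no regularity assumption, if the free Hamiltonian is bounded, or bounded relative to the coupling, or conserved (Theorem 9). Strong convergence is then equivalent to finite variance together with non-explosion. Under finite variance alone, there is still norm convergence in each $n$-photon sector.

– For arbitrary Hamiltonians, the problem reduces to the weak convergence of a single resolvent on the small system (Theorem 6). This holds under any of three explicit regularity conditions (Theorem 8).

– It is false in general (Theorem 10). Two-level photons and a positive system Hamiltonian can fail to converge although the Langevin equation has a unique solution, which is unitary. The examples show that the exponents in Theorem 8 cannot be lowered.

We do not treat scattering terms or rates of convergence.

Several ingredients are known. Minimal semigroups and minimal solutions go back to Davies, Chebotarev, Fagnola and Mohari ([Dav], [C-F], [Fag], [Moh]; see [F-W] for mild solutions). Proposition 3 is a version of their results, written in the formalism of Attal and Meyer ([A-M]), and we prove it in the form we need. Lemma 2 belongs to the theory of conservative linear systems ([Sta]). We also use perturbed test functions ([E-K]), resolvent arguments of the kind familiar for product formulas ([Che]), and Journé's duality ([Jou]).

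Section II describes the model and its G.N.S. representation. Section III constructs the solution of the Langevin equation. Section IV proves the convergence criterion, and section V the main theorem. Section VI contains the counterexamples. In section VII we turn to the Lindblad generator and to an explicit family of couplings.

## II. The toy model

### II.1 Repeated interactions

Hilbert spaces are separable and scalar products are linear on the right. The system has state space $\mathcal H_S$. Each photon has state space $\mathcal H_R$ and an arbitrary density matrix $\rho=\sum_i\beta_i|e_i\rangle\langle e_i|$.

Let $H_0$ and $H_I$ be self-adjoint operators on $\mathcal H_S\otimes\mathcal H_R$, the free Hamiltonian and the interaction. We assume throughout that $\mathcal C=\operatorname{Dom}H_0\cap\operatorname{Dom}H_I$ is a core for $H_I$. For small $\tau$, we let $H(\tau)$ be any self-adjoint operator such that
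$$H(\tau)=H_0+\tau^{-1/2}H_I\quad\text{on }\mathcal C.\tag{1}$$
One interaction is given by $W_\tau=e^{-iA_\tau}$, where $A_\tau=\tau H(\tau)$.

We call $H_I$ *odd* if $JH_IJ^*=-H_I$ for some unitary $J$ on $\mathcal H_R$ commuting with $\rho$. The main example is the *dipole interaction*. Let $e_0,\dots,e_N$ be a basis of $\mathcal H_R$, with $N\le\infty$. Let $V=(V_i)_{i\ge1}$ be any closed, densely defined operator from $\mathcal H_S$ to $\mathcal H_S\otimes e_0^\perp$. Then
$$H_I=\begin{pmatrix}0&V^*\\ V&0\end{pmatrix}$$
is self-adjoint, and is odd with $J=2|e_0\rangle\langle e_0|-I$. The model of [A-J] has $N<\infty$, bounded $V_i$, all $\beta_i>0$, and $H_0=H_S+H_R$ with $H_R$ diagonal.

### II.2 The G.N.S. representation

Put $\mathcal H=\mathcal H_R\otimes(\ker\rho)^\perp$ and $\omega=\sum_i\sqrt{\beta_i}\,e_i\otimes e_i$, and write $\mathcal H=\mathbb C\omega\oplus\mathcal K$. We ampliate all operators to $\mathcal H_S\otimes\mathcal H$ without changing their names. The assumptions on $\mathcal C$ and (1) are preserved.

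Let $Eu=u\otimes\omega$, so that $E^*XE$ is the partial trace of $X$ against $\rho$. Define
$$L=-iH_IE,\qquad \bar H=E^*H_0E,$$
where $\operatorname{Dom}L=\{u:Eu\in\operatorname{Dom}H_I\}$ and $\operatorname{Dom}\bar H=\{u:Eu\in\mathcal C\}$. The operator $L$ is closed. Its domain consists of the vectors $u$ for which the interaction has a finite variance in the state $|u\rangle\langle u|\otimes\rho$.

We call $H_I$ *centred* if $\operatorname{Dom}L$ is dense and $E^*L=0$. We then regard $L$ as an operator into $\mathcal H_S\otimes\mathcal K$. If $H_I$ is odd, then $E^*\sin(sH_I)E=0$ for all $s$, so $E^*L=0$ is automatic. For the dipole interaction,
$$Lu=-i\sum_{i\ge1}\Big(\sqrt{\beta_0}\,V_iu\otimes e_i\otimes e_0+\sqrt{\beta_i}\,V_i^*u\otimes e_0\otimes e_i\Big),\tag{2}$$
where $V_i^*u$ stands for $V^*(u\otimes e_i)$.

**Lemma 1.** – *For every bounded continuous function $\varphi$, we have $\varphi(A_\tau)\to\varphi(0)I$ strongly. Moreover*
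$$\tau^{-1/2}(W_\tau^{\pm1}-I)\xi\to\mp iH_I\xi\qquad(\xi\in\mathcal C).\tag{3}$$

**Proof.** For $\xi\in\mathcal C$ we have $\tau^{-1/2}A_\tau\xi\to H_I\xi$. In particular the spectral measure of $A_\tau$ at $\xi$ concentrates at $0$. This gives the first assertion, as $\mathcal C$ is dense. For (3), take $\varphi(x)=(e^{\mp ix}-1)/x$. ∎

We shall use the operators
$$F_\tau=E^*W_\tau E,\quad G_\tau=\frac{F_\tau-I}{\tau},\quad R_\tau=(I-G_\tau)^{-1},\quad Z_\tau=\frac{(W_\tau-I)E}{\sqrt\tau}.$$
Both $F_\tau$ and $R_\tau$ are contractions, and
$$Z_\tau^*Z_\tau=-(G_\tau+G_\tau^*),\qquad E^*Z_\tau=\sqrt\tau\,G_\tau.\tag{4}$$

## III. The continuous limit setup

### III.1 The Fock space and the chain

Let $\Phi$ be the symmetric Fock space over $L^2(\mathbb R^+;\mathcal K)$, with vacuum $\Omega$. An element $\Psi$ of $\mathcal H_S\otimes\Phi$ is a square integrable function of finite sets $\sigma\subset\mathbb R^+$, with $\Psi(\sigma)\in\mathcal H_S\otimes\mathcal K^{\otimes|\sigma|}$. We write $\Psi^{(n)}$ for its restriction to $|\sigma|=n$, and $\vee\sigma$ for $\max\sigma$, with $\vee\emptyset=0$.

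Let $P_t$ be the restriction to $\sigma\subset[0,t]$. Put $D_s\Psi(\sigma)=\Psi(\sigma\cup\{s\})\mathbf 1_{\vee\sigma<s}$. Then
$$\|P_t\Psi\|^2=\|\Psi(\emptyset)\|^2+\int_0^t\|D_s\Psi\|^2ds.\tag{5}$$
A process $\eta$ is *adapted* if $\eta_s\in\mathcal H_S\otimes\Phi_{[0,s]}\otimes\mathcal K$. Its Ito integral $\int_0^t\eta_s\,d\chi_s$ takes the value $\eta_s(\sigma)$ at $\sigma\cup\{s\}$ when $\vee\sigma<s\le t$, and vanishes elsewhere.

The $k$-th photon is attached to the cell $[(k-1)\tau,k\tau)$. We send $\omega$ to the vacuum of that cell, and $c\in\mathcal K$ to the constant one-particle function $\tau^{-1/2}c$. The chain then becomes the space of functions which are constant on products of cells and vanish when two points share a cell. The projection $Q_\tau$ onto this space tends strongly to $I$ ([A-P]; see [Be2], section 2, for general $\mathcal K$). The repeated interaction dynamics is
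$$U_t^\tau=W_{\tau,n}\cdots W_{\tau,1}\,Q_\tau,\qquad n=[t/\tau],$$
where $W_{\tau,k}$ acts on the system and the $k$-th photon.

### III.2 An input-output system

Let $L:\mathcal H_S\to\mathcal H_S\otimes\mathcal K$ be closed and densely defined. A pair $(G,L)$ is *admissible* if $G$ generates a strongly continuous contraction semigroup, $\operatorname{Dom}G\subset\operatorname{Dom}L$, and
$$2\operatorname{Re}\langle u,Gu\rangle=-\|Lu\|^2\qquad(u\in\operatorname{Dom}G).\tag{6}$$

**Lemma 2.** – *Let $(G,L)$ be admissible. Then $\operatorname{Dom}G^*\subset\operatorname{Dom}L$. For $a\in\mathcal H_S$ and $\eta\in L^2_{\rm loc}(\mathbb R^+;\mathcal H_S\otimes\mathcal K)$, there is a unique weakly continuous $x$ such that*
$$\langle v,x(t)\rangle=\langle v,a\rangle+\int_0^t\big(\langle G^*v,x(s)\rangle-\langle Lv,\eta(s)\rangle\big)ds\tag{7}$$
*for all $v\in\operatorname{Dom}G^*$. It is norm continuous and lies in $\operatorname{Dom}L$ for almost all times. The output $y=Lx+\eta$ satisfies*
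$$\|x(t)\|^2+\int_0^t\|y\|^2=\|a\|^2+\int_0^t\|\eta\|^2.\tag{8}$$

**Proof.** For $\zeta\in\operatorname{Dom}L^*$, put $z=(I-G)^{-1}L^*\zeta$. By (6),
$$\|z\|^2+\tfrac12\|Lz\|^2=\operatorname{Re}\langle Lz,\zeta\rangle,$$
so $\|z\|\le\|\zeta\|$. Hence $(I-G^*)^{-1}$ takes its values in $\operatorname{Dom}L^{**}=\operatorname{Dom}L$.

If $x$ solves (7) with zero data, then $z=(I-G)^{-1}x$ satisfies $z(t)=\int_0^tGz$. Thus $\|z\|$ is nonincreasing and $x=0$.

Call the data *smooth* if $a\in\operatorname{Dom}G^2$ and $\eta=\sum_l\alpha_l\zeta_l$ is a finite sum, with $\alpha_l\in C_c^\infty(0,\infty)$ and $\zeta_l\in\operatorname{Dom}L^*$. For such data
$$x(t)=e^{tG}a-\int_0^te^{sG}L^*\eta(t-s)\,ds$$
is $C^2$ and solves $\dot x=Gx-L^*\eta$. It is therefore $C^1$ for the graph norm of $G$. By (6), $\frac d{dt}\|x\|^2=\|\eta\|^2-\|Lx+\eta\|^2$, which gives (8). Smooth data are dense and $L$ is closed, so (8) extends the construction to all data. ∎

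The system can be started at any time. It can also be ampliated by any auxiliary Hilbert space.

### III.3 Quantum Langevin equations

Let $u\in\mathcal H_S$, and let $\eta$ be adapted and locally square integrable. We define $Y(\sigma)$ and $\psi_t(\sigma)$, for almost all $\sigma$, by induction on $|\sigma|$. We start from $Y(\emptyset)=u$ and apply the following rule.

**(R)** Start the system of Lemma 2 at time $\vee\sigma$ from $Y(\sigma)$, with input $s\mapsto\eta_s(\sigma)$. Its state at time $t$ is $\psi_t(\sigma)$, and its output at time $s$ is $Y(\sigma\cup\{s\})$. For $t<\vee\sigma$, put $\psi_t(\sigma)=0$.

These functions are measurable, because the solution depends continuously on the data and on the starting time. Integrating (8) over $|\sigma|=n$ gives
$$\|\psi_t^{(n)}\|^2+\|P_tY^{(n+1)}\|^2=\|P_tY^{(n)}\|^2+\int_0^t\|\eta_s^{(n)}\|^2ds.$$
Summing over $n$, we get
$$\|\psi_t\|^2+\lim_n\|P_tY^{(n)}\|^2=\|u\|^2+\int_0^t\|\eta_s\|^2ds.\tag{9}$$
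We write $\psi_t=\Sigma_t(u,\eta)$. Thus $\Sigma_t$ is a contraction. By dominated convergence, each $\psi^{(n)}_t$ is continuous in $t$.

When $\eta=0$, put $p_n(t,u)=\|P_tY^{(n)}\|^2$. Explicitly, with $Le^{sG}$ extended by continuity through (8),
$$p_n(t,u)=\int_{0<s_1<\dots<s_n<t}\big\|Le^{(s_n-s_{n-1})G}L\cdots Le^{s_1G}u\big\|^2\,ds_1\cdots ds_n.$$
This is the probability of at least $n$ jumps before time $t$. We call $(G,L)$ *non-explosive* if $p_n(t,u)\to0$ for all $t$ and $u$.

Still for $\eta=0$, put $\langle u,\mathcal T_t(X)u\rangle=\langle\psi_t,X\psi_t\rangle$. The expansion of this expression in $n$ is the series defining the *minimal semigroup* ([Dav], [C-F]) of the form generator
$$\mathcal L(X)=G^*X+XG+L^*(X\otimes I)L.$$
By (9), non-explosion means that $\mathcal T_t(I)=I$ for all $t$.

The Langevin equation is
$$dU_t=\big(G\,dt+L\,da^+_t-L^*da^-_t\big)U_t,\qquad U_0=I.\tag{10}$$
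A *solution* is a weakly continuous adapted family of contractions with the following property. For every $\Psi$, the processes $\psi_t=U_tP_t\Psi$ and $\eta_t=U_tD_t\Psi$ satisfy
$$\psi_t=\Psi(\emptyset)+\int_0^t(G\psi_s-L^*\eta_s)\,ds+\int_0^t(L\psi_s+\eta_s)\,d\chi_s.\tag{11}$$
Here each $L\psi_s^{(n)}$ must exist for almost all $s$ and be locally square integrable. The equality is read in each $n$-particle space, against $v\in\operatorname{Dom}G^*$, as in (7). For a coherent vector $\Psi=u\otimes\varepsilon(f)$ we have $\eta_s=\psi_s\otimes f(s)$, and (11) is the usual Hudson–Parthasarathy equation.

The following remark will be used twice. The vectors $\Psi_1\otimes\Psi_2$, with $\Psi_1$ supported before $t-\epsilon$ and $\Psi_2$ after $t+\epsilon$ for some $\epsilon>0$, form a total set. Hence continuity and convergence of adapted contractions at time $t$ need only be checked on the past of $t$.

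**Proposition 3.** – *If $(G,L)$ is admissible, then (10) has a unique solution. It is isometric if and only if $(G,L)$ is non-explosive.*

**Proof.** Equation (11) is the integrated form of (R). For given $u$ and $\eta$ it has no other solution. Indeed, if two solutions agree in the $(n-1)$-particle space, then their difference in the $n$-particle space solves (7) with zero data. So $U$ is a solution if and only if
$$U_tP_t\Psi=\Sigma_t\big(\Psi(\emptyset),U_\cdot D_\cdot\Psi\big).\tag{12}$$
Since $D_s$ lowers the particle number by one, (12) defines $U_tP_t\Psi$ uniquely, by induction on the number of particles of $\Psi$. By (5) and (9) these maps are contractions, and they are weakly continuous in $t$. They extend to all $\Psi$, and (12) persists.

If $U$ is isometric, (9) with $\eta=0$ gives non-explosion. Conversely, assume non-explosion, and suppose that $\eta^{(n)}=0$ for $n\ge m$. Then
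$$\|P_tY^{(m+n)}\|^2=\int_{|\sigma|=m,\ \vee\sigma<t}p_n\big(t-\vee\sigma,Y(\sigma)\big)\,d\sigma,$$
which tends to $0$ by dominated convergence. Thus $\Sigma_t$ is isometric on a dense set, hence everywhere. By (5), (12) and induction, $U_t$ is isometric. ∎

## IV. A convergence criterion

In this section we only use that $W_\tau$ is unitary and satisfies (3) on a core $\mathcal C$ for $H_I$.

**Lemma 4.** – *(i) Suppose that, along a sequence $\tau\to0$, we have $u_\tau\to u$ weakly and $G_\tau u_\tau$ is bounded. Then $u\in\operatorname{Dom}L$, $E^*Lu=0$, and $Z_\tau u_\tau\to Lu$ weakly.*

*(ii) If $(G,L)$ is admissible and $R_\tau\to R=(I-G)^{-1}$ weakly, then $R_\tau\to R$ and $Z_\tau R_\tau\to LR$ strongly.*

**Proof.** (i) By (4), $Z_\tau u_\tau$ is bounded. Any weak limit point $z$ satisfies $E^*z=0$. By (3), it also satisfies $\langle\xi,z\rangle=\langle iH_I\xi,Eu\rangle$ for $\xi\in\mathcal C$. Since $\mathcal C$ is a core, $Eu\in\operatorname{Dom}H_I$ and $z=Lu$.

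(ii) Put $u_\tau=R_\tau f$ and $u=Rf$. As $G_\tau u_\tau=u_\tau-f$, part (i) applies. By (4) and (6),
$$\|u_\tau\|^2+\tfrac12\|Z_\tau u_\tau\|^2=\operatorname{Re}\langle u_\tau,f\rangle\longrightarrow\operatorname{Re}\langle u,f\rangle=\|u\|^2+\tfrac12\|Lu\|^2.$$
Hence both weak convergences are strong. ∎

The discrete counterpart of (7) is the system
$$W_\tau\big(Ex_{k-1}+\sqrt\tau\,\eta_k\big)=Ex_k+\sqrt\tau\,y_k,\qquad \eta_k,y_k\in\mathcal H_S\otimes\mathcal K.\tag{13}$$
Given a starting time $r$ and data $(a,\eta)$, let $j$ be the least integer with $j\tau\ge r$. Put $x_j=a$, and let $\eta_k$ be the mean of $\eta$ on the $k$-th cell. Put $x^\tau(t)=x_{[t/\tau]}$, and $y^\tau=y_k$ on the $k$-th cell, both being $0$ before $j\tau$. By unitarity,
$$\|x_n\|^2+\tau\sum_{j<k\le n}\|y_k\|^2=\|a\|^2+\tau\sum_{j<k\le n}\|\eta_k\|^2,$$
so the solution depends contractively on the data.

**Lemma 5.** – *Let $H_I$ be centred, and assume the hypotheses of Lemma 4 (ii). Let $(x,y)$ be the solution of Lemma 2 started at time $r$. Then $y^\tau\to y$ in $L^2_{\rm loc}$, and $x^\tau(t_\tau)\to x(t)$ whenever $t_\tau\to t>r$. If $r=0$, one may also take $t=0$.*

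**Proof.** By contractivity we may take smooth data, with
$$\eta=(I-EE^*)\xi,\qquad \xi(s)=\sum_l\alpha_l(s)\xi_l,\qquad \xi_l\in\mathcal C,\quad\alpha_l\in C_c^\infty(r,\infty).$$
Since $E^*L=0$, such an $\eta(s)$ does lie in $\operatorname{Dom}L^*$, and $L^*\eta=iE^*H_I\xi$. We may also replace $\eta_{k+1}$ by $\eta(k\tau)$.

Put $I_\tau=R_\tau(I-G)$. By Lemma 4 (ii),
$$I_\tau u\to u,\qquad G_\tau I_\tau u\to Gu,\qquad Z_\tau I_\tau u\to Lu,$$
uniformly on subsets of $\operatorname{Dom}G$ which are compact for the graph norm.

For $s=k\tau$, define $\hat x_k=I_\tau x(s)+\sqrt\tau\,E^*\xi(s)$. Then $E\hat x_k+\sqrt\tau\,\eta(s)=EI_\tau x(s)+\sqrt\tau\,\xi(s)$. By (3), the image of this vector under $W_\tau$ is
$$EI_\tau x(s)+\sqrt\tau\,Z_\tau I_\tau x(s)+\sqrt\tau\,\xi(s)-i\tau H_I\xi(s)+o(\tau),$$
uniformly for bounded $s$. By (4), its component along $\omega$ is
$$\hat x_k+\tau\big(Gx(s)-L^*\eta(s)\big)+o(\tau)=\hat x_{k+1}+o(\tau),$$
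where we use that $x$ is $C^1$ for the graph norm. Its other component is $\sqrt\tau\,\hat y_{k+1}$, with $\hat y_{k+1}=y(s)+o(1)$.

Subtract this from (13) and use unitarity. The quantity
$$N_k=\Big(\|x_k-\hat x_k\|^2+\tau\sum_{j<l\le k}\|y_l-\hat y_l\|^2\Big)^{1/2}$$
satisfies $N_{k+1}\le N_k+o(\tau)$. Since $N_j\to0$, it tends to $0$ uniformly for bounded $k\tau$. ∎

**Theorem 6.** – *Let $H_I$ be centred, let $(G,L)$ be admissible, and let $U$ be the solution of (10). The following are equivalent.*

*(a) $R_\tau\to(I-G)^{-1}$ weakly.*

*(b) $F_\tau^{[t/\tau]}\to e^{tG}$ weakly for almost all $t$.*

*(c) For all $\Psi$ and $n$, we have $(U^\tau_t\Psi)^{(n)}\to(U_t\Psi)^{(n)}$ in norm, locally uniformly in $t$.*

*Assume that they hold. Then $U_t^\tau$ converges strongly for every $t$ if and only if $(G,L)$ is non-explosive, and the convergence is then locally uniform. If $(G^*,-L)$ is admissible too, then $U$ is unitary if and only if both pairs are non-explosive.*

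**Proof.** The vacuum components of $U_t^\tau(u\otimes\Omega)$ and $U_t(u\otimes\Omega)$ are $F_\tau^{[t/\tau]}u$ and $e^{tG}u$. So (c) implies (b). The identity
$$R_\tau=\int_0^\infty(1+\tau)^{-[t/\tau]-1}F_\tau^{[t/\tau]}\,dt\tag{14}$$
shows that (b) implies (a).

Assume (a). Put
$$\tilde U^\tau_t=U^\tau_tP_{\tau[t/\tau]},\qquad \psi^\tau_t=\tilde U^\tau_t\Psi,\qquad\eta^\tau_s=\tilde U^\tau_sD_sQ_\tau\Psi.$$
For $s$ in the $k$-th cell we have, in the chain,
$$P_{k\tau}Q_\tau\Psi=P_{(k-1)\tau}Q_\tau\Psi\otimes\omega+\sqrt\tau\,D_sQ_\tau\Psi,$$
the last factor being the $k$-th photon. Apply $W_{\tau,k}\cdots W_{\tau,1}$ to this identity. We find that $\psi^\tau$ is obtained from $(\Psi(\emptyset),\eta^\tau)$ by the rule (R), with the system (13) in place of (7). Call $Y^\tau$ the corresponding outputs.

We prove by induction on $m$ that, if $\Psi$ has at most $m$ particles, then
$$(\psi^\tau_{t_\tau})^{(n)}\to\psi_t^{(n)}\quad\text{for all }n\text{ and all }t_\tau\to t.$$
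First, $(\eta^\tau)^{(n)}\to\eta^{(n)}$ in $L^2_{\rm loc}$ for every $n$. For $m=0$ both sides vanish. For $m\ge1$, we have $D_\cdot Q_\tau\Psi\to D_\cdot\Psi$ in $L^2$ by (5), and $D_s\Psi$ has at most $m-1$ particles. The induction hypothesis and dominated convergence then apply.

Now suppose that $(Y^\tau)^{(n)}\to Y^{(n)}$ in $L^2_{\rm loc}$, as is the case for $n=0$. By contractivity we may replace the data $(Y^\tau)^{(n)}$ and $(\eta^\tau)^{(n)}$ by their limits. Apply Lemma 5 for almost every $\sigma$ with $|\sigma|=n$, and use dominated convergence. This gives the convergence of $(\psi^\tau_{t_\tau})^{(n)}$, and that of $(Y^\tau)^{(n+1)}$ in $L^2_{\rm loc}$. Induction on $n$ completes the step in $m$. By density and the remark before Proposition 3, we obtain (c).

In particular $U^\tau_{t_\tau}\to U_t$ weakly whenever $t_\tau\to t$. Since $\|U^\tau_{t_\tau}\Psi\|=\|Q_\tau\Psi\|\to\|\Psi\|$, this convergence is strong exactly when $U_t$ is isometric. Proposition 3 gives the assertion on strong convergence.

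Finally, $W_\tau^*$ satisfies (3) with $-H_I$, and it satisfies (a) with $G^*$. Let $\check U^\tau$ be its repeated interaction dynamics, and $\check U$ the solution for $(G^*,-L)$. Let $\Theta_t$ be the time reversal of $[0,t]$ acting on $\Phi$, which is strongly continuous in $t$. With $n=[t/\tau]$, we have $(U_t^\tau)^*=\Theta_{n\tau}\check U_t^\tau\Theta_{n\tau}$. Taking weak limits gives $U_t^*=\Theta_t\check U_t\Theta_t$, and Proposition 3 applies again. ∎

The next lemma assumes nothing about the limit.

**Lemma 7.** – *If $U^\tau_t$ converges strongly for every $t$, then $R_\tau$ converges strongly to an operator with dense range, and $H_I$ is centred.*

**Proof.** The strong limits $S_t=\lim F_\tau^{[t/\tau]}$ exist. They form a semigroup, because $F_\tau\to I$ strongly. This semigroup is strongly measurable, hence strongly continuous on $(0,\infty)$ ([HiP], Theorem 10.2.3).

Let $\psi=\lim U_1^\tau(u\otimes\Omega)$, so that $\|\psi\|=\|u\|$. For $k\tau\le1$, the part of $U^\tau_1(u\otimes\Omega)$ with no particle in the first $k$ cells has norm $\|F_\tau^ku\|$. Therefore
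$$\|S_\epsilon u\|\ge\|\mathbf 1_{\sigma\cap[0,\epsilon]=\emptyset}\,\psi\|\longrightarrow\|u\|\qquad(\epsilon\to0).$$
If $u'$ is a weak limit point of $S_tu$ as $t\to0$, then $S_\epsilon(u'-u)=0$ for all $\epsilon>0$. The last display, applied to $u'-u$, gives $u'=u$. So $S$ is strongly continuous at $0$.

By (14), $R_\tau$ converges strongly to the resolvent $R$ of $S$, which has dense range. Lemma 4 (i) gives $\operatorname{Ran}R\subset\operatorname{Dom}L$, and $E^*L=0$ on $\operatorname{Ran}R$. As $E^*H_IE$ is symmetric, it vanishes on all of $\operatorname{Dom}L$. ∎

## V. The limit quantum Langevin equation

We now verify condition (a) in terms of the Hamiltonians. Let $H_I$ be centred, and let $\mathcal D\subset\operatorname{Dom}\bar H$ be a dense subspace of $\mathcal H_S$. We define $G=-i\bar H-\frac12L^*L$ in the weak sense. Its domain consists of those $u\in\operatorname{Dom}L$ for which some vector $Gu$ satisfies
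$$\langle v,Gu\rangle=-i\langle\bar Hv,u\rangle-\tfrac12\langle Lv,Lu\rangle\qquad(v\in\mathcal D).\tag{15}$$

**Remark.** Suppose that $\mathcal D\subset\operatorname{Dom}L^*L$, and that the closures $G_\pm$ of $\pm i\bar H-\frac12L^*L$ on $\mathcal D$ both generate contraction semigroups. This is the usual situation in examples. The identity (6) extends from $\mathcal D$ to $\operatorname{Dom}G_\pm$, since $L$ is closed. We have $G_-\subset G\subset G_+^*$, and maximality forces equality. Thus $(G,L)$ and $(G^*,-L)$ are both admissible.

**Theorem 8.** – *Assume that the operator $G$ defined by (15) satisfies (6). Assume that each $v\in\mathcal D$ satisfies one of the following conditions.*

*(i) $H_I$ is odd, $e^{isH_I}Ev\in\operatorname{Dom}H_0$ for small real $s$, and $H_0e^{isH_I}Ev\to H_0Ev$ as $s\to0$.*

*(ii) $Lv\in\operatorname{Dom}H_0\cap\operatorname{Dom}H_I$.*

*(iii) $Lv\in\operatorname{Dom}|H_0|^{1/2}$, and $\operatorname{Dom}|H_0|^{1/2}\subset\operatorname{Dom}H_I$.*

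*Then $(G,L)$ is admissible and the conditions of Theorem 6 hold. In particular, $U_t^\tau$ converges strongly for every $t$ if and only if $(G,L)$ is non-explosive.*

**Proof.** Put $K_\tau=\tau^{-1}E^*\sin(A_\tau)E$. By (4), $G_\tau=-iK_\tau-\frac12Z_\tau^*Z_\tau$. We claim that
$$K_\tau v\to\bar Hv\qquad(v\in\mathcal D).\tag{16}$$

In case (i), put $B_\tau=\sqrt\tau H_I$. For small $\tau$ and $|s|\le1$, the vectors $e^{isB_\tau}Ev$ lie in $\mathcal C$. Duhamel's formula and Lemma 1 give
$$\big(e^{\pm iA_\tau}-e^{\pm iB_\tau}\big)Ev=\pm i\tau\int_0^1e^{\pm i(1-s)A_\tau}H_0e^{\pm isB_\tau}Ev\,ds=\pm i\tau H_0Ev+o(\tau).$$
Since $E^*\sin(B_\tau)E=0$, we get (16).

In the other two cases, put $\xi=H_IEv$ and $\operatorname{sinc}x=(\sin x)/x$. As $E^*\xi=0$,
$$K_\tau v=E^*\operatorname{sinc}(A_\tau)H_0Ev+\tau^{-1/2}E^*\big(\operatorname{sinc}(A_\tau)-I\big)\xi.$$
The first term tends to $\bar Hv$. For the second, we choose $\xi_\tau\in\mathcal C$ such that
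$$\|\xi_\tau-\xi\|=o(\sqrt\tau),\qquad\tau^{-1/2}A_\tau\xi_\tau\to H_I\xi.$$
In case (ii) take $\xi_\tau=\xi$. In case (iii) take $\xi_\tau=(I+\tau|H_0|)^{-1}\xi$. If $\mu$ is the spectral measure of $|H_0|$ at $\xi$, then
$$\tau^{-1}\|\xi_\tau-\xi\|^2=\tau\|H_0\xi_\tau\|^2=\int\frac{\tau\lambda}{(1+\tau\lambda)^2}\,\lambda\,d\mu(\lambda)\to0.$$
Also $H_I\xi_\tau\to H_I\xi$, because $H_I$ is $|H_0|^{1/2}$-bounded by the closed graph theorem.

The second term is thus $E^*\varphi(A_\tau)\tau^{-1/2}A_\tau\xi_\tau+o(1)$, with $\varphi(x)=(\operatorname{sinc}x-1)/x$. Since $\varphi$ is bounded, continuous and vanishes at $0$, this tends to $0$. This proves (16).

Now let $u_\tau=R_\tau f$, and let $u$ be a weak limit point. For $v\in\mathcal D$,
$$\langle v,u_\tau-f\rangle=-i\langle K_\tau v,u_\tau\rangle-\tfrac12\langle Z_\tau v,Z_\tau u_\tau\rangle.$$
We have $Z_\tau v\to Lv$ in norm by (3), and $Z_\tau u_\tau\to Lu$ weakly by Lemma 4 (i). With (16), we conclude that $u\in\operatorname{Dom}G$ and $(I-G)u=f$. So $I-G$ is onto, and $G$ is dissipative by (6). By the Lumer–Phillips theorem, $G$ is a generator. The limit point is therefore unique, which is condition (a). ∎

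Here is the main result. It applies in particular to every closed dipole coupling.

**Theorem 9.** – *Let $H_I$ be odd, and assume one of the following.*

*(A) $\operatorname{Dom}H_I\subset\operatorname{Dom}H_0$. This holds, for instance, if $H_0$ is bounded.*

*(B) $H_0=H_S+H_R$, where $H_R$ commutes with $\rho$ and $\operatorname{tr}(\rho H_R^2)<\infty$, and $H_I$ either commutes with $H_0$ or is bounded.*

*If $\operatorname{Dom}L$ is dense, let $G$ be the closure of $-i\bar H-\frac12L^*L$. Then $(G,L)$ is admissible, and $U^\tau_t$ converges to the solution $U_t$ of (10) in the sense of Theorem 6 (c). Moreover, the following are equivalent.*

*(1) $U_t^\tau$ converges strongly for every $t$.*

*(2) $\operatorname{Dom}L$ is dense and $(G,L)$ is non-explosive.*

*When they hold, the convergence is locally uniform in $t$, and $U$ is unitary if and only if $(G^*,-L)$ is also non-explosive.*

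Commutation is meant in the sense of spectral projections. In each case the standing assumptions of section II.1 are automatic, and (1) determines $H(\tau)$ for small $\tau$.

**Proof.** By Lemma 7, assertion (1) implies that $\operatorname{Dom}L$ is dense. We assume this density from now on, so $H_I$ is centred. By Theorem 6, it suffices to show that $(G,L)$ and $(G^*,-L)$ are admissible and that (a) holds.

In case (A), take $\mathcal D=\operatorname{Dom}L$. By the closed graph theorem, $H_0$ is $H_I$-bounded, so condition (i) of Theorem 8 holds. The operator $\bar H$ is symmetric on $\operatorname{Dom}L$. Hence (15) says that $G=-i\bar H-\frac12L^*L$ on $\operatorname{Dom}L^*L$, and (6) is immediate. Theorem 8 applies. It also applies to $-H_0$ and $-H_I$. So $i\bar H-\frac12L^*L$ is a generator contained in $G^*$, and is equal to it.

In case (B), we have $\bar H\subset H_S+\operatorname{tr}(\rho H_R)$. Suppose first that $H_I$ commutes with $H_0$. Since $H_R$ commutes with $\rho$, we have $e^{itH_R}\omega=J_t\omega$ for a unitary $J_t$ acting on the second factor of $\mathcal H$. Thus $e^{itH_0}E=J_tEe^{itH_S}$, and both $e^{itH_0}$ and $J_t$ commute with $H_I$. It follows that $e^{itH_S}$ preserves $\operatorname{Dom}L$ and the form $\|Lu\|^2$. So $H_S$ commutes with $L^*L$. Let $\mathcal D$ consist of the vectors of bounded joint spectral support. The Remark applies, and condition (i) of Theorem 8 holds by commutation.

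Suppose finally that $H_I$ is bounded. Both pairs are then admissible, with domain $\operatorname{Dom}H_S$. Expand $W_\tau$ in its Dyson series around $e^{-i\tau H_0}$. For $|s|\le1$ we have $e^{is\tau H_R}\omega=\omega+O(\tau)$. Since $E^*H_IE=0$, the first order term contributes $O(\tau^{3/2})$ to $F_\tau$. The second order term contributes $-\frac\tau2L^*Lu+o(\tau)$ to $F_\tau u$, and the remainder is $O(\tau^{3/2})$. Hence $G_\tau u\to Gu$ on $\operatorname{Dom}H_S$, which gives (a). ∎

For the dipole interaction, inserting (2) in (10) gives equation (8) of [A-J]. When $V$ is bounded, $p_n(t,u)\le(t\|L\|^2)^n\|u\|^2/n!$, so there is no explosion and Theorem 7 of [A-J] is recovered.

## VI. Resonances

Theorem 9 leaves out two situations: a free Hamiltonian and a coupling which are both unbounded and unrelated, and interactions which are not odd. Its conclusion fails in both. The reason is that a state of high energy may perform a whole number of oscillations during one interaction, and so escape damping. This resembles the trapping states of the micromaser ([FJM]).

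**Theorem 10.** – *In each of the two settings below there is a model with the following properties. The operator $G=-i\bar H-\frac12L^*L$ and its adjoint have a common core $\mathcal D$ as in the Remark of section V. The unique solution $U$ of (10) is unitary. Yet $U_t^\tau$ does not converge strongly for all $t$, and it does not converge weakly to $U_t$ for almost all $t$.*

*(I) $\mathcal H_R=\mathbb C^2$, with any given diagonal $H_R$ and $\rho$. The Hamiltonian $H_S$ is nonnegative with compact resolvent. The interaction is of dipole type with $V=V^*$, and*
$$\operatorname{Dom}H_S^{1/2}\subset\operatorname{Dom}V,\qquad V\mathcal D\subset\operatorname{Dom}H_S^\theta\quad\text{for all }\theta<\tfrac12.$$

*(II) $\mathcal H_R=\mathbb C^3$, $\rho=I/3$ and $H_0=0$. The interaction is centred, and*
$$E\mathcal D\subset\operatorname{Dom}|H_I|^\theta\quad\text{for all }\theta<2.$$

If these inclusions held at $\theta=\frac12$ in (I), or at $\theta=2$ in (II), then Theorem 8 (iii) or (ii) would give convergence. So both exponents are optimal. In particular, for $H_0=0$, a second moment suffices for odd interactions, while in general a fourth moment suffices and no lower moment does.

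**Proof.** *The models.* Let $\mathcal H_S=\mathbb Cw\oplus\bigoplus_{k\ge1}\mathcal H_k$, where $w$ is a unit vector. The blocks $\mathcal H_k$ are copies of $\mathbb C^2$ in (I), and of $\mathbb C$ in (II). Let $\mathcal D$ be the algebraic direct sum, and let $g_k$ be the first basis vector of $\mathcal H_k$. Put
$$g=\sum_k2^{-k}g_k,\qquad M=|w\rangle\langle g|+|g\rangle\langle w|.$$

In (I), take
$$h=\pi\begin{pmatrix}3&\sqrt3\\ \sqrt3&3\end{pmatrix},\qquad b=\begin{pmatrix}0&0\\0&2\pi\end{pmatrix},$$
$$H_S=0\oplus\bigoplus_k4^kh,\qquad B=0\oplus\bigoplus_k2^kb,\qquad V=B+M.$$
Then $H_I=V\otimes\sigma_x$, where $\sigma_x$ is the Pauli matrix. Since $Bw=Bg=0$, we have $L^*L=V^2=B^2+M^2$.

In (II), take
$$B=0\oplus\bigoplus_k2\pi2^k,\qquad H_I=\operatorname{diag}(2M,\ B-M,\ -B-M).$$
This interaction is centred, and $L^*L=\frac23B^2+2M^2$.

In both cases $G$ is a bounded dissipative perturbation of a direct sum of dissipative matrices. So it is a generator, and $\mathcal D$ is a core for $G$, $G^*$ and $L$. In (I), the stated inclusions follow from $h>0$ and from $\sum_k4^{-k}4^{2k\theta}<\infty$ for $\theta<\frac12$. In (II), we have $(\pm B-M)\mathcal D\subset\mathcal D+\mathbb Cg$, and $g\in\operatorname{Dom}B^\alpha$ for all $\alpha<1$. By interpolation, $\operatorname{Dom}|{\pm B}-M|^\alpha=\operatorname{Dom}B^\alpha$ for $0\le\alpha\le1$, which gives the stated inclusion.

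*Unitarity.* As forms on $\operatorname{Dom}G$, the minimal semigroup satisfies $\frac d{dt}\mathcal T_t(X)=\mathcal L(\mathcal T_t(X))$ ([C-F]), and $\mathcal L(I)=0$. Hence the bounded positive operator
$$T=\int_0^\infty e^{-t}\big(I-\mathcal T_t(I)\big)\,dt$$
satisfies $\mathcal L(T)=T$.

Let $\Pi_n$ be the projection onto $w$ and the first $n$ blocks. It commutes with $\bar H$ and $B$. With $g'=g-\Pi_ng$, we have
$$[M,\Pi_n]=|g'\rangle\langle w|-|w\rangle\langle g'|.$$
In (I), $B$ annihilates both $w$ and $g'$. Summing $\mathcal L(T)=T$ over a basis of $\operatorname{Ran}\Pi_n$ therefore gives
$$\operatorname{tr}(\Pi_nT)=-c\,\operatorname{tr}\big(T\,[M,[M,\Pi_n]]\big),$$
with $c=\frac12$ in (I) and $c=1$ in (II). The right side is $O(\|g'\|)$, so it tends to $0$. Thus $T=0$ and $(G,L)$ is non-explosive. The same argument applies to $(G^*,-L)$.

Consider now the auxiliary unitaries on $\mathcal H_S\oplus(\mathcal H_S\otimes\mathcal K)$ given by
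$$W'_\tau=\big(e^{-i\tau\bar H}\oplus I\big)\exp\left[\sqrt\tau\begin{pmatrix}0&-L^*\\L&0\end{pmatrix}\right].$$
They satisfy (3) on the core $\mathcal D\oplus\operatorname{Dom}L^*$, for an interaction with the same operator $L$. Their compression is $F'_\tau=e^{-i\tau\bar H}\cos(\sqrt\tau|L|)$. So $G'_\tau\to G$ on the core $\mathcal D$, and (a) holds for them. By Theorem 6, $U$ is unitary.

*Failure of convergence.* Take $H_R=0$ for the moment. Then $A_\tau$ is diagonal in an orthonormal basis of $\mathcal H_R$, with entries
$$A_{\tau,j}=A^0_{\tau,j}+\sqrt\tau\,c_jM.$$
The operator $F_\tau$ is the arithmetic mean of the $e^{-iA_{\tau,j}}$. Each $A^0_{\tau,j}$ preserves the blocks, and for $\tau=4^{-k}$ it acts on $\mathcal H_k$ as a fixed matrix $m_j$.

– In (I), $m_\pm=h\pm b$ and $c_\pm=\pm1$. The eigenvalues of $m_+$ are $2\pi$ and $6\pi$. Those of $m_-$ are $0$ and $4\pi$, and its kernel is spanned by $(1,-\sqrt3)/2$.

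– In (II), $(m_j)=(0,2\pi,-2\pi)$ and $(c_j)=(2,-1,-1)$.

In every case $e^{im_j}=I$, and $\int_0^1e^{ism_j}ds$ is the projection $q_j$ onto $\ker m_j$. For $\tau=4^{-k}$ and $z\in\mathcal H_k$, we have $Mz=\sqrt\tau\,\langle g_k,z\rangle w$. Duhamel's formula gives
$$\frac{e^{iA_{\tau,j}}g_k-g_k}{\tau}=ic_j\int_0^1\langle g_k,e^{ism_j}g_k\rangle\,e^{i(1-s)A_{\tau,j}}w\,ds.$$
By Lemma 1, the right side tends to $ic_j\langle g_k,q_jg_k\rangle w$, where the scalar product does not depend on $k$. Taking the mean over $j$, we obtain
$$G_\tau^*g_k\to i\kappa w\qquad(\tau=4^{-k},\ k\to\infty),$$
with $\kappa=-\frac18$ in (I) and $\kappa=\frac23$ in (II).

Suppose that one of the two convergences in the statement holds. By Lemma 7, or by Theorem 6 and Lemma 4, $R_\tau$ converges strongly to an operator $R$ with dense range. For any $f$, both $u_\tau=R_\tau f$ and $G_\tau u_\tau=u_\tau-f$ then converge in norm. Since $g_k\to0$ weakly,
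$$0=\lim_k\langle g_k,G_\tau u_\tau\rangle=\lim_k\langle G_\tau^*g_k,u_\tau\rangle=-i\kappa\langle w,Rf\rangle.$$
This contradicts the density of $\operatorname{Ran}R$.

If $H_R\ne0$ in (I), let $G^0_\tau$ correspond to $H_R=0$. By Duhamel's formula and Lemma 1, $G_\tau-G_\tau^0$ is bounded and converges strongly. So $G^0_\tau u_\tau$ still converges in norm, and we reach the same contradiction. ∎

## VII. The Lindblad generator

Let $\Lambda_\tau(\varrho)=\operatorname{tr}_{\mathcal H_R}\big(W_\tau(\varrho\otimes\rho)W_\tau^*\big)$ describe the effect of one interaction on a state $\varrho$ of the system.

**Corollary 11.** – *Assume the conditions of Theorem 6. Then $\Lambda_\tau^{[t/\tau]}(\varrho)$ converges in trace norm to $\mathcal T_{t*}(\varrho)$, for all $t$ and $\varrho$, if and only if $(G,L)$ is non-explosive.*

**Proof.** For $\varrho=|u\rangle\langle u|$, the two operators are the partial traces of the projections onto $U^\tau_t(u\otimes\Omega)$ and $U_t(u\otimes\Omega)$. Norm convergence of these vectors gives convergence in trace norm, and general states follow by convexity. Conversely, convergence in trace norm forces $\mathcal T_{t*}$ to preserve the trace. ∎

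For the dipole interaction, $\mathcal L$ is the thermal generator of [A-J], Corollary 13, read as a quadratic form. We end with a family in which the criterion is explicit.

**Corollary 12.** – *Let $\mathcal H_S=\ell^2(\mathbb N)$ and $\mathcal H_R=\mathbb C^2$, with arbitrary diagonal $H_S$ and $H_R$, and with $\beta_0,\beta_1>0$. Take the dipole coupling $V|n\rangle=\sqrt{r_n}\,|n+1\rangle$, where $r_n>0$, and put $q=\beta_1/\beta_0$. Then $U_t^\tau$ converges strongly for every $t$ if and only if*
$$\sum_{n\ge0}\frac{1+q+\dots+q^n}{r_n}=\infty.$$

**Proof.** The Hamiltonian $H(\tau)$ is a direct sum of blocks of size at most two. Let $\mathcal D$ be the space of finitely supported sequences. The operators $\bar H$ and $L^*L$ are diagonal, so the Remark of section V applies, and so does Theorem 8 (ii).

By (2), $p_k(t,|n\rangle)$ is the probability of at least $k$ jumps before time $t$ for a birth and death chain started at $n$. Its birth rates are $\lambda_n=\beta_0r_n$ and its death rates are $\mu_n=\beta_1r_{n-1}$, with $\mu_0=0$. As the $p_k(t,\cdot)$ are uniformly bounded positive quadratic forms, non-explosion can be tested on the vectors $|n\rangle$. By Reuter's criterion ([Reu]), such a chain does not explode if and only if
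$$\sum_n\Big(\frac1{\lambda_n}+\frac{\mu_n}{\lambda_n\lambda_{n-1}}+\dots+\frac{\mu_n\cdots\mu_1}{\lambda_n\cdots\lambda_0}\Big)=\infty.$$
Here $\mu_n/\lambda_{n-1}=q$, which gives the stated series. ∎

Take for instance $r_n=(n+1)^\alpha$. At finite positive temperature ($q<1$), the repeated interactions converge strongly exactly when $\alpha\le1$. At infinite temperature ($q=1$), they do so exactly when $\alpha\le2$. For $q>1$, which amounts to replacing $V$ by $V^*$ at positive temperature, they converge for every $\alpha$.

## References

[A-J] S. Attal, A. Joye: "The Langevin equation for a quantum heat bath", *J. Funct. Anal.* 247 (2007), p. 253–288; arXiv:math-ph/0612055.

[A-M] S. Attal, P.-A. Meyer: "Interprétation probabiliste et extension des intégrales stochastiques non commutatives", *Séminaire de Probabilités XXVII*, Springer (1993).

[A-P] S. Attal, Y. Pautrat: "From repeated to continuous quantum interactions", *Ann. Henri Poincaré* 7 (2006), p. 59–104.

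[Be1] A.C.R. Belton: "Quantum random walks and thermalisation", *Comm. Math. Phys.* 300 (2010), p. 317–329.

[Be2] A.C.R. Belton: "Quantum random walks and thermalisation II", arXiv:1209.5059.

[BGL] A.C.R. Belton, M. Gnacik, J.M. Lindsay: "Strong convergence of quantum random walks via semigroup decomposition", *Ann. Henri Poincaré* 19 (2018); arXiv:1712.02848.

[BGLZ] A.C.R. Belton, M. Gnacik, J.M. Lindsay, P. Zhong: "Quasifree stochastic cocycles and quantum random walks", *J. Stat. Phys.* 176 (2019), p. 1–39.

[B-H] L. Bouten, R. van Handel: "Discrete approximation of quantum stochastic models", *J. Math. Phys.* 49 (2008); arXiv:0803.4383.

[C-F] A.M. Chebotarev, F. Fagnola: "Sufficient conditions for conservativity of minimal quantum dynamical semigroups", *J. Funct. Anal.* 153 (1998), p. 382–404.

[Che] P.R. Chernoff: *Product formulas, nonlinear semigroups, and addition of unbounded operators*, Mem. Amer. Math. Soc. 140 (1974).

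[Dav] E.B. Davies: "Quantum dynamical semigroups and the neutron diffusion equation", *Rep. Math. Phys.* 11 (1977), p. 169–188.

[E-K] S.N. Ethier, T.G. Kurtz: *Markov processes: characterization and convergence*, Wiley (1986).

[Fag] F. Fagnola: "Quantum Markov semigroups and quantum flows", *Proyecciones* 18 (1999), p. 1–144.

[F-W] F. Fagnola, S.J. Wills: "Mild solutions of quantum stochastic differential equations", *Electron. Comm. Probab.* 5 (2000), p. 158–171.

[FJM] P. Filipowicz, J. Javanainen, P. Meystre: "Quantum and semiclassical steady states of a kicked cavity mode", *J. Opt. Soc. Am. B* 3 (1986), p. 906–910.

[HiP] E. Hille, R.S. Phillips: *Functional analysis and semi-groups*, Amer. Math. Soc. (1957).

[H-P] R.L. Hudson, K.R. Parthasarathy: "Quantum Ito's formula and stochastic evolutions", *Comm. Math. Phys.* 93 (1984), p. 301–323.

[Jou] J.-L. Journé: "Structure des cocycles markoviens sur l'espace de Fock", *Probab. Theory Related Fields* 75 (1987), p. 291–316.

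[Moh] A. Mohari: "Quantum stochastic differential equations with unbounded coefficients and dilations of Feller's minimal solution", *Sankhyā A* 53 (1991), p. 255–287.

[Reu] G.E.H. Reuter: "Denumerable Markov processes and the associated contraction semigroups on $l$", *Acta Math.* 97 (1957), p. 1–46.

[RRS] R. Robin, P. Rouchon, L.-A. Sellem: "Unconditionally stable time discretization of Lindblad master equations in infinite dimension using quantum channels", arXiv:2503.01712.

[Sta] O. Staffans: *Well-posed linear systems*, Cambridge University Press (2005).

[S-V] D.W. Stroock, S.R.S. Varadhan: *Multidimensional diffusion processes*, Springer (1979).
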